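\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HH}{\mathcal{H}}

\title{Generic mixing on an amenable group and van der Corput sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Rokhlin's theorem that a generic transformation is not mixing does not extend to amenable groups. If $K$ is the quadratic closure of $\F_2$, then the generic measure preserving action of the locally finite group $\SL_2(K)$ is mixing, and so is its generic unitary representation. This group has no nontrivial rigid action, which answers a question of Samet. It also has a subset of density one along which all of its ergodic actions are mixing, so that every infinite subset of this set is a van der Corput set.

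On the other hand, we check that every countable group with an infinite abelian subgroup contains a set of recurrence that is not a van der Corput set.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a countably infinite group. A measure preserving system $(X,\mathscr{B},\mu,(\tau_g)_{g\in\Gamma})$ is \textbf{mixing along} an infinite set $V\subseteq\Gamma$ if
\begin{equation}
\lim_{g\to\infty,\ g\in V}\mu(\tau_gA\cap B)=\mu(A)\mu(B)\quad\text{for all }A,B\in\mathscr{B},
\end{equation}
and it is \textbf{mixing} if this holds with $V=\Gamma$. It is \textbf{rigid} if some sequence $g_i\to\infty$ satisfies $\mu(\tau_{g_i}A\triangle A)\to0$ for all $A$. A set $V\subseteq\Gamma\setminus\{e\}$ is a \textbf{set of recurrence} if in every system, every set $A$ of positive measure has $\mu(\tau_vA\cap A)>0$ for some $v\in V$. It is a \textbf{set of nice recurrence} if we always have $\sup_{v\in V}\mu(\tau_vA\cap A)\ge\mu(A)^2$. It is a \textbf{van der Corput (vdC) set}\footnote{Farhangi and Tucker-Drob \cite{FT} call these sets of operatorial recurrence. By \cite{FT,Rod,FR}, when $\Gamma$ is amenable this definition agrees with the one given by van der Corput's difference theorem along any F\o lner sequence.} if in every unitary representation $\pi$, a vector $\xi$ with $\langle\pi(v)\xi,\xi\rangle=0$ for all $v\in V$ is orthogonal to the invariant vectors.

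For $\Gamma=\mathbb{Z}$, mixing is easy to destroy, because a correlation can be inserted at a very large scale without disturbing the smaller scales. This is why a generic transformation is weakly mixing (Halmos \cite{Hal}) but not mixing (Rokhlin \cite{Rok}). It is why every infinite set of positive integers has an infinite subset that is not a vdC set. It also underlies Bourgain's construction \cite{Bou} of a set of recurrence that is not a vdC set, and the refinements due to Mountakis \cite{Mou} and Farhangi \cite{Far}.

Much of this theory is now known for general groups. The category of mixing properties was studied in that setting by Bergelson and Rosenblatt \cite{BR}, and Kerr and Pichot \cite{KP} proved Halmos's theorem for all groups without property (T). Farhangi and Tucker-Drob \cite{FT} and Rodr\'iguez Mart\'in \cite{Rod} developed the theory of vdC sets in amenable groups, and \cite{FT} proposes extending Bourgain's construction to more groups. One would therefore like to know whether amenability always allows correlations to be inserted at large scales. We show that it does not. Throughout the paper,
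\begin{equation}
q_n=2^{2^n},\qquad K=\bigcup_{n\ge1}\F_{q_n},\qquad G_n=\SL_2(\F_{q_n}),\qquad G=\SL_2(K)=\bigcup_{n\ge1}G_n.
\end{equation}
The group $G$ is locally finite, hence amenable, and $(G_n)_{n=1}^\infty$ is a F\o lner sequence. Our first main result combines Theorems \ref{thm:generic} and \ref{thm:rigid}.

\begin{theorem}\label{thm:A}
The generic measure preserving action of $G$ is mixing, and the generic unitary representation of $G$ is mixing. No nontrivial measure preserving action of $G$ is rigid.
\end{theorem}

We know of no earlier example of an infinite amenable group with any of these three properties. Samet \cite{Sam} considered the question of whether every countably infinite amenable group has a free action that is rigid and weakly mixing. He proved this for solvable groups and for residually finite groups, and suggested that it might fail for some locally finite groups. Theorem \ref{thm:A} confirms that it does.

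Our second main result concerns all ergodic actions at once. It is contained in Theorems \ref{thm:universal} and \ref{thm:collapse}.

\begin{theorem}\label{thm:B}
There is a set $R\subseteq G\setminus\{e\}$, with $|G_n\setminus R|\le|G_n|^{19/20}$ for all large $n$, such that every ergodic measure preserving action of $G$ is mixing along $R$. Every infinite subset of $R$ is a vdC set and a set of nice recurrence.
\end{theorem}

Any one weakly mixing action of an amenable group is mixing along some set of density one. The point of Theorem \ref{thm:B} is that $R$ does not depend on the action. Thus, outside a set of density zero, $G$ satisfies the conclusion of the Howe--Moore theorem \cite{HM} for $\SL_2(\mathbb{R})$. In particular, no construction of Bourgain's type can be carried out inside $R$. Farhangi \cite[Section 5]{Far} conjectures, in a sharp quantitative form, that every set of nice recurrence in $\mathbb{N}$ contains sets of recurrence that are not vdC sets. We do not settle that conjecture, but Theorem \ref{thm:B} shows that its analogue for amenable groups is false.

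Bourgain's examples do exist elsewhere in $G$. In the appendix we combine known ideas to produce them in every countable group with an infinite abelian subgroup.

Both main theorems come from expansion in the finite groups $G_n$. For Theorem \ref{thm:A} we need one spectral estimate, which we prove by the counting method of Sarnak and Xue \cite{SX}. For Theorem \ref{thm:B} we use the method of Bourgain and Gamburd \cite{BG}, and we verify its hypothesis in the manner of Breuillard, Green, Guralnick and Tao \cite{BGGT}. The closest earlier work that we know is that of Veprev \cite{Vep}, who used growth in finite linear groups to bound from below the scaling entropy of all free actions of $\SL_2(\overline{\F}_p)$.

\section{Preliminaries}

\subsection{Notation}
A sequence in a countable set \textbf{tends to $\infty$} if it eventually leaves every finite subset. Hilbert spaces are separable and representations are unitary. A representation $\pi$ is \textbf{ergodic} if it has no nonzero invariant vector, and \textbf{mixing} if $\pi(g)\to0$ in the weak operator topology as $g\to\infty$. The \textbf{Koopman representation} of an action $\tau$ is the representation $f\mapsto f\circ\tau_g^{-1}$ on the space $L^2_0(X,\mu)$ of functions with mean zero. It is ergodic or mixing exactly when $\tau$ is.

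Given $\pi$ and a subgroup $L$, we write $P_L$ for the orthogonal projection onto the $L$-fixed vectors. If $L$ is an increasing union of subgroups $L_i$, then $P_{L_i}\to P_L$ strongly. For a finitely supported probability measure $\nu$ on a group, we put $\pi(\nu)=\sum_g\nu(g)\pi(g)$ and $\check\nu(g)=\nu(g^{-1})$. The uniform probability measure on a finite set $S$ is $\nu_S$, so $P_L=\pi(\nu_L)$ when $L$ is finite.

The finite subfields of $K$ form a chain, and every element of $K$ has a unique square root. The only scalar matrix in $G$ is the identity. We write
\[
E^+(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad E^-(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix}.
\]
For $v\in K^2\setminus\{0\}$ and $s\in K$, let $u_v(s)\in G$ be the map $x\mapsto x+s\det(v,x)v$. For a subfield $\F\subseteq K$, let $U_v(\F)$ be the group $\{u_v(s)\mid s\in\F\}$. For $g\in G$ and $c\in K\setminus\{0\}$ we have
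\begin{equation}\label{eq:transvection}
u_{e_1}(s)=E^+(s),\quad u_{e_2}(s)=E^-(s),\quad gu_v(s)g^{-1}=u_{gv}(s),\quad u_{cv}(s)=u_v(c^2s).
\end{equation}
The stabilizer of $v$ in $G$ is $U_v(K)$.

\subsection{Spaces of actions and representations}
Fix a standard atomless probability space $(X,\mathscr{B},\mu)$ and an infinite dimensional Hilbert space $\HH$. Let $\Act(G)$ be the space of measure preserving actions of $G$ on $X$, with the topology generated by the functions $\tau\mapsto\mu(\tau_gA\cap B)$. Let $\Rep(G)$ be the space of representations of $G$ on $\HH$, with the topology of pointwise strong convergence. Both spaces are Polish, and the Koopman representation depends continuously on the action (see \cite{Kec}). A property is \textbf{generic} if it holds on a dense $G_\delta$ set.

A representation $\pi$ of $G$ is ergodic if and only if $\inf_n\|\pi(\nu_{G_n})f\|=0$ for all $f$ in a countable dense set. So ergodicity defines a $G_\delta$ subset of each space.

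\subsection{Expansion in the groups $G_n$}\label{sec:finite}
Let $Q=q_n$. We use two classical facts. First, every nontrivial irreducible representation of $G_n$ has dimension at least $Q-1\ge Q/2$. Second, by Dickson's classification \cite[Satz II.8.27]{Hup}, a proper subgroup of $G_n$ is either metabelian or conjugate to a subgroup of $\SL_2(\F_{\sqrt Q})$.

An \textbf{$M$-approximate subgroup} is a finite symmetric set $A\ni e$ such that $AA$ is covered by at most $M$ left translates of $A$. Part (i) below is the weighted Balog--Szemer\'edi--Gowers lemma of Bourgain and Gamburd, see \cite[Chapter 4]{Tao}. Part (ii) is the product theorem, which is due to Helfgott \cite{Hel} for prime fields and is proved for all finite fields in \cite{Din,BGT,PS}.

\begin{theorem}\label{thm:growth}
There is an absolute constant $C\ge1$ such that the following hold for all $n\ge1$ and $M\ge2$.
\begin{enumerate}[(i)]
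\item If $\nu$ is a symmetric probability measure on $G_n$ with $\|\nu*\nu\|_2>M^{-1}\|\nu\|_2$, then there are an $M^C$-approximate subgroup $A$ and $x\in G_n$ with $|A|\le M^C\|\nu\|_2^{-2}$ and $\nu(xA)\ge M^{-C}$.
\item If an $M$-approximate subgroup $A$ generates $G_n$, then $|A|\le M^C$ or $|A|\ge M^{-C}Q^3$.
\end{enumerate}
\end{theorem}

The next lemma is the argument of \cite{BG}. We give the proof because we need the constants to be independent of the measure.

\begin{lemma}\label{lem:BG}
For every $\kappa>0$ there is $\beta>0$ such that the following holds for all large $n$. Let $\nu$ be a symmetric probability measure on $G_n$ with $\nu(xH)\le Q^{-\kappa}$ for all $x\in G_n$ and all proper subgroups $H$. Then $\|\rho(\nu)\|\le Q^{-\beta}$ for every nontrivial irreducible representation $\rho$ of $G_n$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ with $(C+C^2)\eta<\min(\kappa,1/2)$, and assume $Q^\eta\ge2$. The measures $\nu^{(j)}=\nu^{*2^j}$ satisfy the same hypotheses as $\nu$. Suppose that $\|\nu^{(j)}\|_2^2>Q^{-5/2}$ and $\|\nu^{(j+1)}\|_2>Q^{-\eta}\|\nu^{(j)}\|_2$. Theorem \ref{thm:growth}(i) gives a $Q^{C\eta}$-approximate subgroup $A$ with $|A|\le Q^{5/2+C\eta}$ and $\nu^{(j)}(xA)\ge Q^{-C\eta}>Q^{-\kappa}$. By the hypothesis, $A$ generates $G_n$, and the case $H=\{e\}$ gives $|A|\ge Q^{\kappa-C\eta}$. This contradicts Theorem \ref{thm:growth}(ii).

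The norms $\|\nu^{(j)}\|_2$ are nonincreasing and at most $1$, so $\|\nu^{(J)}\|_2^2\le Q^{-5/2}$ for $J=\lceil2/\eta\rceil$. Since $\rho(\nu)$ is self-adjoint, Plancherel's formula gives
\[
\tfrac{Q}{2}\|\rho(\nu)\|^{2^{J+1}}\le|G_n|\,\|\nu^{(J)}\|_2^2\le Q^{1/2}.
\]
For $Q\ge16$ we may therefore take $\beta=2^{-J-3}$.
\end{proof}

\subsection{The free product $G*G$}
Let $\Delta=G*G'$, where $G'$ is a second copy of $G$. An element of $\Delta$ is \textbf{elliptic} if it is conjugate into a factor, and \textbf{hyperbolic} otherwise. The group $\Delta$ acts on its Bass--Serre tree with trivial edge stabilizers, and the vertex stabilizers are the conjugates of the factors \cite{Ser}. A nontrivial elliptic element fixes exactly one vertex. A hyperbolic element preserves exactly one line, its axis.

\begin{lemma}\label{lem:free}
\leavevmode
\begin{enumerate}[(i)]
\item Let $S\subseteq G$ and $S'\subseteq G'$ have $N$ elements each, and let $\sigma=\nu_S*\nu_{S'}*\check\nu_{S'}*\check\nu_S$. Then $\sigma^{*j}(\Theta)\le(4/N)^j$ for every amenable subgroup $\Theta\le\Delta$ and every $j\ge1$.
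\item A finite set $D\subseteq\Delta$ generates an amenable group if either
\begin{enumerate}[(a)]
\item $w_1$ and $w_1w_2$ are elliptic for all $w_1,w_2\in D$, or
\item $[w_1,w_2]$ commutes with $w_3[w_1,w_2]w_3^{-1}$ for all $w_1,w_2,w_3\in D$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\pi$ be the left regular representation of $\Delta$. Let $\Omega$ be the set of reduced words whose first letter lies in $G'$, and let $P$ be the projection onto $\ell^2(\Omega)$. The left translates of $\Omega$ by distinct elements of $G$ are disjoint, so $\|\pi(\nu_S)P\|\le N^{-1/2}$. The left translates of $\Delta\setminus\Omega$ by distinct elements of $G'$ are disjoint, so taking adjoints gives $\|(1-P)\pi(\nu_{S'})\|\le N^{-1/2}$. Hence $\|\pi(\nu_S*\nu_{S'})\|\le2N^{-1/2}$ and $\|\pi(\sigma)\|\le4/N$. Since $\Theta$ is amenable, the representation $\pi'$ on $\ell^2(\Delta/\Theta)$ is weakly contained in $\pi$. Thus $\sigma^{*j}(\Theta)=\langle\pi'(\sigma)^j\delta_\Theta,\delta_\Theta\rangle\le(4/N)^j$.

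(ii) In case (a), $D$ fixes a vertex by Serre's lemma \cite[I.6.5]{Ser}. In case (b), either $D$ generates an abelian group or some $z=[w_1,w_2]$ is nontrivial. Let $Z$ be the fixed vertex or the axis of $z$. For $w\in D$, the element $wzw^{-1}$ commutes with $z$, so it preserves $Z$. Its own fixed vertex or axis is $wZ$, and hence $wZ=Z$. The stabilizer of a vertex is isomorphic to $G$, and the stabilizer of a line embeds in the infinite dihedral group, so both are amenable.
\end{proof}

\section{Generic mixing}

We first describe the idea. Mixing is a condition at infinity, while an open set of actions only constrains a finite subgroup of $G$. So we need a finite condition that forces small correlations at all distant group elements. Suppose that $\xi$ is fixed by $U_v(\F_q)$ and $\eta$ is fixed by $U_w(\F_q)$. Then $\pi(g)\eta$ is fixed by $U_{gw}(\F_q)$. When $\det(v,gw)$ generates a large field, the groups $U_v(\F_q)$ and $U_{gw}(\F_q)$ together form an expander, and so $\xi$ and $\pi(g)\eta$ are nearly orthogonal. For a distant $g$, this applies to all pairs $(v,w)$ from a given finite set of directions, apart from two rows and two columns. Hence a vector that is a sum of many small pieces, fixed by unipotent groups in different directions, has small correlations at infinity. We then show that any given function has this form for a dense set of actions.

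The first lemma is a weak form of the Selberg property for $\SL_2(\F_q[T])$. Sharper bounds of this kind follow from the work of Drinfeld (see \cite{Mor}), but the elementary method of \cite{SX} is enough here.

\begin{lemma}\label{lem:angle}
Let $\F_q\subseteq K$, and let $t\in K$ have degree $k\ge16$ over $\F_q$. Put $L=\SL_2(\F_q(t))$, $U=E^+(\F_q)$ and $V=E^-(t\F_q)$. In every representation of $L$ we have
\[
\|P_UP_V-P_L\|\le6q^{-1/8}.
\]
\end{lemma}

\begin{proof}
Let $Q=q^k$ and $\ell=3k$. We lift $U$ and $V$ to the subgroups $A=E^+(\F_q)$ and $B=E^-(T\F_q)$ of $\SL_2(\F_q[T])$. If $j\ge1$ and all $a_i,b_i$ are nonzero, then the upper left entry of $\prod_{i=1}^jE^+(a_i)E^-(Tb_i)$ has leading term $T^j\prod_ia_ib_i$. Hence $A$ and $B$ generate their free product. For $\gamma\in A*B$, let $|\gamma|$ be the number of letters in its reduced form, and let $\deg\gamma$ be the largest degree of an entry. Then $\deg\gamma\le(|\gamma|+1)/2$.

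We first bound the measure $\omega=(\nu_A*\nu_B)^{*\ell}$ pointwise. Let $h_A(\gamma)=\max_{a\in A}q^{-|\gamma a|/2}$, and define $h_B$ in the same way. Let $\gamma_0$ be the shortest element of $\gamma B$, and let $r=|\gamma_0|$. Then $h_A(\gamma_0)\le q^{-(r-1)/2}$, and $h_A=q^{-(r+1)/2}$ on the rest of $\gamma B$. Averaging over the coset gives $h_A*\nu_B\le2q^{-1/2}h_B$. By symmetry, $h_B*\nu_A\le2q^{-1/2}h_A$. Since $\nu_A\le q^{-1}h_A$ and $h_B(\gamma)\le q^{-(|\gamma|-1)/2}\le q^{1-\deg\gamma}$, we obtain
\begin{equation}\label{eq:pointwise}
\omega(\gamma)\le q^{-1}(2q^{-1/2})^{2\ell-1}h_B(\gamma)\le4^\ell q^{1/2-\ell-\deg\gamma}.
\end{equation}

Let $p$ be the minimal polynomial of $t$ over $\F_q$. We claim that for $0\le j\le\ell$,
\begin{equation}\label{eq:count}
\#\{\gamma\in\SL_2(\F_q[T])\mid\deg\gamma\le j,\ \gamma\equiv e\bmod p\}\le2\cdot4^\ell q^{j+3}.
\end{equation}
If $j<k$, only the identity is counted. Otherwise write $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. There are at most $q^{j-k+1}$ choices for $a$. The polynomial $a+d-2=bc-(a-1)(d-1)$ is divisible by $p^2$ and has degree at most $3k$, so there are then at most $q^{k+1}$ choices for $d$. If $ad\ne1$, then $bc=ad-1$ is a nonzero polynomial of degree at most $2j$. It has at most $4^j$ monic divisors, which leaves at most $4^jq$ choices for $(b,c)$. If $ad=1$, then $a=d=1$ and $bc=0$, which accounts for at most $2q^{j+1}$ matrices. This proves \eqref{eq:count}.

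The support of $\omega$ consists of matrices of degree at most $\ell$. Substituting $T=t$ and using \eqref{eq:pointwise}, \eqref{eq:count} and $q^\ell=Q^3$, we find that
\[
(\nu_U*\nu_V)^{*\ell}(e)\le2(\ell+1)16^\ell q^{7/2}Q^{-3}.
\]
The left side, multiplied by $|L|\le Q^3$, is the trace of $(P_UP_VP_U)^\ell$ in the regular representation of $L$. Let $s=\|P_UP_V\|$ in some nontrivial irreducible representation. Then $s^2$ is an eigenvalue of the positive operator $P_UP_VP_U$ with multiplicity at least $Q/2$ in the regular representation. Since $k\ge16$, it follows that
\[
s^{2\ell}\le4(\ell+1)16^\ell q^{7/2-k}\le32^\ell q^{-\ell/4}.
\]
Thus $s\le6q^{-1/8}$. The lemma follows by decomposing into irreducible representations.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $\pi$ be an ergodic representation of $G$, let $\F_q\subseteq K$, and let $v,w\in K^2\setminus\{0\}$. Suppose that $\xi$ is fixed by $U_v(\F_q)$ and $\eta$ is fixed by $U_w(\F_q)$. If $(g_i)_{i=1}^\infty\subseteq G$ and $\det(v,g_iw)\to\infty$ in $K$, then
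\[
\limsup_{i\to\infty}|\langle\pi(g_i)\eta,\xi\rangle|\le6q^{-1/8}\|\xi\|\|\eta\|.
\]
\end{lemma}

\begin{proof}
Let $c_i=\det(v,g_iw)$, which we may assume to be nonzero, and let $K_i=\F_q(c_i^2)$. The finite subfields of $K$ form a chain and $c_i^2\to\infty$, so each of them lies in $K_i$ for all large $i$. Let $h_i\in G$ have columns $v$ and $c_i^{-1}g_iw$, and let $L_i=h_i\SL_2(K_i)h_i^{-1}$. By \eqref{eq:transvection}, conjugation by $h_i$ takes $E^+(\F_q)$ to $U_v(\F_q)$ and takes $E^-(c_i^2\F_q)$ to $U_{g_iw}(\F_q)$. These groups fix $\xi$ and $\pi(g_i)\eta$ respectively. So for large $i$, Lemma \ref{lem:angle} gives
\[
|\langle\pi(g_i)\eta,\xi\rangle|\le6q^{-1/8}\|\xi\|\|\eta\|+\|P_{L_i}\xi\|\|\eta\|.
\]

It remains to show that $P_{L_i}\xi\to0$. Let $\xi_\infty=P_{U_v(K)}\xi$. Since $U_v(K_i)\subseteq L_i$,
\[
\|P_{L_i}\xi-P_{L_i}\xi_\infty\|\le\|P_{U_v(K_i)}\xi-\xi_\infty\|\to0.
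\]
Fix $h\in G$ with $he_1=v$. The element $u_i=h_ih^{-1}$ fixes $v$, so it lies in $U_v(K)$ and fixes $\xi_\infty$. For large $i$ we have $h\in\SL_2(K_i)$, and then $L_i=u_i\SL_2(K_i)u_i^{-1}$. Therefore
\[
\|P_{L_i}\xi_\infty\|=\|P_{\SL_2(K_i)}\xi_\infty\|\to\|P_G\xi_\infty\|=0.\qedhere
\]
\end{proof}

We call a set of nonzero vectors in $K^2$ a \textbf{set of directions} if no two of its elements are proportional.

\begin{lemma}\label{lem:three}
Let $\{v_1,v_2,v_3\}$ and $\{w_1,w_2,w_3\}$ be sets of directions with three elements each. The map $G\to K^3$ given by $g\mapsto(\det(v_a,gw_a))_{a=1}^3$ is at most two-to-one.
\end{lemma}

\begin{proof}
After rescaling, we may assume that $v_3=v_1+v_2$ and $w_3=w_1+w_2$. Put $x_{ab}=\det(v_a,gw_b)$. The matrix $(x_{ab})_{a,b=1}^2$ determines $g$, and since $\det g=1$, its determinant does not depend on $g$. Moreover $x_{33}=x_{11}+x_{12}+x_{21}+x_{22}$. So $x_{11}$, $x_{22}$ and $x_{33}$ determine the sum and the product of $x_{12}$ and $x_{21}$.
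\end{proof}

\begin{definition}\label{def:spread}
Let $\pi$ be a representation of $G$, let $f$ be a vector with $\|f\|\le1$, and let $0<\epsilon<1$. We say that $\pi$ is \textbf{$(f,\epsilon)$-spread} if there are a finite field $\F_q\subseteq K$, a finite set of directions $\Lambda$, and for each $v\in\Lambda$ a vector $\xi_v$ fixed by $U_v(\F_q)$, such that
\begin{equation}\label{eq:spread}
\Big\|f-\sum_{v\in\Lambda}\xi_v\Big\|<\epsilon,\qquad\max_{v\in\Lambda}\|\xi_v\|<\epsilon,\qquad q^{-1/8}\Big(\sum_{v\in\Lambda}\|\xi_v\|\Big)^2<\epsilon.
\end{equation}
An action is $(f,\epsilon)$-spread if its Koopman representation is.
\end{definition}

This is an open condition. Indeed, if $\pi'$ is close enough to $\pi$, then the vectors $\pi'(\nu_{U_v(\F_q)})\xi_v$ are close to the $\xi_v$, and they show that $\pi'$ is $(f,\epsilon)$-spread.

\begin{lemma}\label{lem:key}
If $\pi$ is ergodic and $(f,\epsilon)$-spread, then $\limsup_{g\to\infty}|\langle\pi(g)f,f\rangle|\le21\epsilon$.
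\end{lemma}

\begin{proof}
Choose $g_i\to\infty$ along which the upper limit is attained. Passing to a subsequence, we may assume that for each $(v,w)\in\Lambda^2$ the sequence $\det(v,g_iw)$ is either constant or tends to $\infty$. Call the pair \emph{bad} in the first case. Take a maximal family of bad pairs with distinct first coordinates and distinct second coordinates. By Lemma \ref{lem:three}, it has at most two members. Let $I$ and $J$ be its sets of first and second coordinates. By maximality, no pair $(v,w)$ with $v\notin I$ and $w\notin J$ is bad.

The vectors $\xi'=\sum_{v\notin I}\xi_v$ and $\xi''=\sum_{w\notin J}\xi_w$ are within $3\epsilon$ of $f$. So for every $g$,
\[
|\langle\pi(g)f,f\rangle-\langle\pi(g)\xi'',\xi'\rangle|\le3\epsilon+3\epsilon(1+3\epsilon)\le15\epsilon.
\]
Applying Lemma \ref{lem:pair} to each pair with $v\notin I$ and $w\notin J$, we obtain
\[
\limsup_{i\to\infty}|\langle\pi(g_i)\xi'',\xi'\rangle|\le6q^{-1/8}\Big(\sum_{v\in\Lambda}\|\xi_v\|\Big)^2<6\epsilon.\qedhere
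\]
\end{proof}

To prove density we use the conjugates of a single action. Let $Y$ be the compact group of homomorphisms $K^2\to\{\pm1\}$, with Haar measure $\lambda$ and the action $(gy)(x)=y(g^{-1}x)$. The functions $\chi_x(y)=y(x)$, for $x\in K^2\setminus\{0\}$, form an orthonormal basis of $L^2_0(Y,\lambda)$. The Koopman representation $\pi_Y$ satisfies $\pi_Y(g)\chi_x=\chi_{gx}$. It is ergodic because $G$ is transitive on the infinite set $K^2\setminus\{0\}$. Any linear combination of functions $\chi_{sv}$, with $s\in K\setminus\{0\}$, is fixed by all of $U_v(K)$. For pieces $\xi_v$ of this form, the third inequality in \eqref{eq:spread} can be arranged at the end by taking $q$ large.

\begin{lemma}\label{lem:dense}
Let $0<\epsilon<1$.
\begin{enumerate}[(i)]
\item If $A\in\mathscr{B}$ and $f=1_A-\mu(A)$, then the ergodic $(f,\epsilon)$-spread actions are dense in $\Act(G)$.
\item If $f\in\HH$ and $\|f\|\le1$, then the ergodic $(f,\epsilon)$-spread representations are dense in $\Rep(G)$.
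\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $\tau\in\Act(G)$, an integer $m$, and a partition $A_1,\dots,A_d$ of $X$ into sets of positive measure such that $A$ is a union of cells. We must find an ergodic $(f,\epsilon)$-spread action $\tau'$ for which the numbers $\mu(\tau'_gA_i\cap A_j)$, $g\in G_m$, are as close as we like to $\mu(\tau_gA_i\cap A_j)$.

Let $M=|G_m|$ and $r=q_n$, where $n\ge m$. The error terms $o(1)$ below refer to $n\to\infty$. Let $Y_r$ be the set of the $r^2$ homomorphisms $\F_r^2\to\{\pm1\}$, with the uniform measure. The restriction map $Y\to Y_r$ is measure preserving and $G_m$-equivariant, and we use it to regard subsets of $Y_r$ as subsets of $Y$. If $g\in G_m\setminus\{e\}$, then its fixed points in $Y_r$ annihilate the nonzero $\F_r$-subspace $(g^{-1}-1)\F_r^2$, so there are at most $r$ of them. Hence at most $Mr$ points of $Y_r$ lie in $G_m$-orbits that are not free.

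We define a random map $\psi:Y_r\to X$, making independent choices on different orbits. On a free orbit $G_my$, sample $x$ from $\mu$ and put $\psi(gy)=\tau_gx$. On any other orbit, let $\psi$ be a constant sampled from $\mu$. Each value $\psi(y)$ has law $\mu$. Put $B_i=\psi^{-1}(A_i)$ and $B=\psi^{-1}(A)$, and consider the random variables
\[
\lambda(gB_i\cap B_j)\quad(g\in G_m)\qquad\text{and}\qquad\langle1_B,\chi_x\rangle\quad(x\in\F_r^2\setminus\{0\}).
\]
The first has expectation within $M/r$ of $\mu(\tau_gA_i\cap A_j)$, and the second has expectation $0$. Each is a sum of at most $r^2$ independent terms, one for each orbit, of absolute value at most $M/r^2$. By Hoeffding's inequality, each differs from its expectation by more than $r^{-3/4}$ with probability at most $2\exp(-r^{1/2}/(2M^2))$. There are at most $Md^2+r^2$ of these variables. So for large $n$ we may fix $\psi$ such that, for all $g$, $i$, $j$ and $x$ as above,
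\begin{equation}\label{eq:model}
\lambda(gB_i\cap B_j)=\mu(\tau_gA_i\cap A_j)+o(1)\qquad\text{and}\qquad|\langle1_B,\chi_x\rangle|\le r^{-3/4}.
\end{equation}

Let $\Lambda$ contain one nonzero vector from each line in $\F_r^2$, and for $v\in\Lambda$ let
\[
F_v=\sum_{s\in\F_r\setminus\{0\}}\langle1_B,\chi_{sv}\rangle\chi_{sv}.
\]
Then $1_B-\lambda(B)=\sum_{v\in\Lambda}F_v$. Each $F_v$ is fixed by $U_v(K)$, and $\|F_v\|\le r^{-1/4}$.

By \eqref{eq:model}, $\lambda(B_i)=\mu(A_i)+o(1)$. Since $(Y,\lambda)$ is standard and atomless, there is an isomorphism of measure spaces $\Phi:X\to Y$ with $\lambda(\Phi(A_i)\triangle B_i)=o(1)$ for all $i$. The action $\tau'_g=\Phi^{-1}g\Phi$ is ergodic, and
\[
\mu(\tau'_gA_i\cap A_j)=\mu(\tau_gA_i\cap A_j)+o(1)\quad\text{for }g\in G_m.
\]
When $n$ is large, the vectors $\xi_v=F_v\circ\Phi$ satisfy the first two inequalities in \eqref{eq:spread}. Having fixed $n$, we choose $q$ so large that the third holds.

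(ii) Fix $\pi\in\Rep(G)$, an integer $m$, and a nonzero finite dimensional $\pi(G_m)$-invariant subspace $\HH_0$ containing $f$. It suffices to find an ergodic $(f,\epsilon)$-spread $\pi'$ such that $\pi'(g)=\pi(g)$ on $\HH_0$ for all $g\in G_m$. The $G_m$-representation $\HH_0$ embeds in a sum of $d$ copies of the regular representation, for some $d$. Choose $N>\epsilon^{-2}$. A nontrivial element of $G_m$ preserves at most two lines in $K^2$, so we can choose vectors $v_{ab}$, for $1\le a\le d$ and $1\le b\le N$, whose lines lie in distinct free $G_m$-orbits. Then $\Lambda=\{gv_{ab}\mid g\in G_m,\ a\le d,\ b\le N\}$ is a set of directions.

For each $b$ there is a $G_m$-equivariant isometry $J_b$ of $\HH_0$ into the span of $\{\chi_{gv_{ab}}\mid g\in G_m,\ a\le d\}$. These spans are orthogonal, so $J=N^{-1/2}\sum_bJ_b$ is an equivariant isometry. The vector $Jf$ is a linear combination of the $\chi_v$, $v\in\Lambda$, with coefficients of modulus at most $N^{-1/2}<\epsilon$. Extend $J$ to a unitary operator $\HH\to L_0^2(Y,\lambda)$, and take $\pi'=J^{-1}\pi_YJ$.
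\end{proof}

\begin{theorem}\label{thm:generic}
The mixing actions are comeager in $\Act(G)$, and the mixing representations are comeager in $\Rep(G)$.
\end{theorem}

\begin{proof}
For actions, let $\mathcal{D}$ consist of the functions $1_A-\mu(A)$, with $A$ in a countable dense subset of the measure algebra. For representations, let $\mathcal{D}$ be an orthonormal basis of $\HH$. For each $f\in\mathcal{D}$ and $j\ge2$, being ergodic and $(f,1/j)$-spread is a $G_\delta$ condition, and it is dense by Lemma \ref{lem:dense}. By Baire's theorem and Lemma \ref{lem:key}, it is generic that $\langle\pi(g)f,f\rangle\to0$ as $g\to\infty$ for every $f\in\mathcal{D}$.

In that case $\langle\pi(g)f,\pi(h)f\rangle\to0$ for each $h\in G$. Since $\pi(g)f$ lies in the closed span of the vectors $\pi(h)f$, it tends to $0$ weakly. As $\mathcal{D}$ has dense span, $\pi$ is mixing.
\end{proof}

The same lemmas exclude rigidity for all actions.

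\begin{theorem}\label{thm:rigid}
If $\pi$ is a nontrivial representation of $G$, then there is no sequence $g_i\to\infty$ for which $\pi(g_i)$ converges strongly to the identity. In particular, no nontrivial measure preserving action of $G$ is rigid.
\end{theorem}

\begin{proof}
Passing to the orthogonal complement of the invariant vectors, we may assume that $\pi$ is ergodic and nonzero. Fix $\F_q\subseteq K$ with $6q^{-1/8}<1$.

We claim that $E^+(\F_q)$ fixes a unit vector. The finite abelian group $E^+(\F_{q^2})$ has a joint eigenvector, whose eigenvalues are given by an additive character $\psi$ of $\F_{q^2}$. If $\psi$ is trivial we are done. Otherwise, applying diagonal matrices produces eigenvectors for all the characters $a\mapsto\psi(s^2a)$ with $s\in\F_{q^2}\setminus\{0\}$. These are all of the nontrivial characters of $\F_{q^2}$, and one of them is trivial on $\F_q$. This proves the claim. By conjugation, each group $U_v(\F_q)$ fixes a unit vector $\xi_v$.

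Now let $g_i\to\infty$. By Lemma \ref{lem:three}, there is $v\in\{e_1,e_2,e_1+e_2\}$ with $\det(v,g_iv)\to\infty$ along a subsequence. Along this subsequence, Lemma \ref{lem:pair} gives $\limsup_i|\langle\pi(g_i)\xi_v,\xi_v\rangle|<1$.
\end{proof}

\section{Mixing along a set of density one}

We now replace the finite unipotent groups by arbitrary finite sets, at the price of treating most elements $g$ instead of all of them. For $g\in G$, let $\phi_g:\Delta\to G$ be the homomorphism that is the identity on the first factor and is $b\mapsto gbg^{-1}$ on the second. It is injective on every conjugate of a factor. In the next two lemmas, $Q=q_n$.

\begin{lemma}\label{lem:trace}
Let $w\in\Delta$ be hyperbolic, with all of its letters in the two copies of $G_n$ and at most $j$ letters in the second factor. The proportion of $g\in G_n$ with $\tr\phi_g(w)\in\F_{\sqrt Q}$ is at most $14jQ^{-1/2}$.
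\end{lemma}

\begin{proof}
After conjugating $w$ and possibly decreasing $j$, we may assume that $w=a_1b_1\cdots a_jb_j$ is reduced, with $j\ge1$ and the $b_i$ in the second factor. All but at most $Q^2$ elements of $G_n$ have a nonzero lower left entry, and these can be written as $g=E^+(x)E^-(y)E^+(z)$ with $x,y,z\in\F_Q$. Put $a_i'=E^+(x)a_iE^+(x)$ and $b_i'=E^+(z)b_iE^+(z)$. Elementary matrices are their own inverses in characteristic $2$, so
\[
\tr\phi_g(w)=\tr\prod_{i=1}^ja_i'E^-(y)b_i'E^-(y).
\]
This is a polynomial in $x,y,z$ of degree at most $6j$. The coefficient of $y^{2j}$ is the product of the upper right entries of all the $a_i'$ and $b_i'$. For a matrix $a=(a_{rs})$, the upper right entry of $E^+(x)aE^+(x)$ is $a_{12}+(a_{11}+a_{22})x+a_{21}x^2$, which is a nonzero polynomial unless $a$ is scalar. No letter of $w$ is scalar, so the trace polynomial is nonconstant. By the Schwartz--Zippel lemma, it takes each value at most $6jQ^2$ times on $\F_Q^3$. The number of $g$ in question is therefore at most $6jQ^{5/2}+Q^2$, while $|G_n|\ge Q^3/2$.
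\end{proof}

\begin{lemma}\label{lem:sandwich}
There is an absolute constant $c>0$ with the following property. Let $S,S'\subseteq G$ have $N\ge16$ elements each. If $n$ is large enough, then all but at most $Q^{-1/5}|G_n|$ elements $g\in G_n$ satisfy
\begin{equation}\label{eq:sandwich}
\|\rho(\nu_S)\rho(g)\rho(\nu_{S'})\|\le N^{-c}\quad\text{for every nontrivial irreducible representation $\rho$ of }G_n.
\end{equation}
\end{lemma}

\begin{proof}
Take $n$ large, so that in particular $S,S'\subseteq G_n$. Place $S'$ in the second factor of $\Delta$, and let $\sigma$ be the symmetric measure from Lemma \ref{lem:free}(i). Let
\[
\ell=\left\lfloor\frac{\log Q}{96\log N}\right\rfloor,
\]
and let $\Sigma$ be the support of $\sigma^{*2\ell}$. Then $|\Sigma|\le N^{8\ell}\le Q^{1/12}$, and each element of $\Sigma$ has at most $2\ell$ letters in the second factor. Let $\mathcal{W}$ be the set of all words
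\[
w_1,\qquad w_1w_2,\qquad\big[[w_1,w_2],\,w_3[w_1,w_2]w_3^{-1}\big]\qquad(w_1,w_2,w_3\in\Sigma).
\]
There are at most $3Q^{1/4}$ of them, each with at most $40\ell$ letters in the second factor. Call $g\in G_n$ \emph{good} if $\tr\phi_g(w)\notin\F_{\sqrt Q}$ for every hyperbolic $w\in\mathcal{W}$. By Lemma \ref{lem:trace}, the proportion of elements that are not good is at most $1680\ell Q^{-1/4}$. This is less than $Q^{-1/5}$ for large $n$.

Let $g$ be good, let $H$ be a proper subgroup of $G_n$, and let $D=\Sigma\cap\phi_g^{-1}(H)$. If $H$ is conjugate into $\SL_2(\F_{\sqrt Q})$, then $D$ satisfies condition (a) of Lemma \ref{lem:free}(ii). Otherwise $H$ is metabelian, so $\phi_g$ sends each word of the third type with $w_1,w_2,w_3\in D$ to the identity. As $g$ is good, such a word is elliptic, and since it lies in the kernel of $\phi_g$ it is trivial. So $D$ satisfies condition (b). In both cases $D$ generates an amenable group, and Lemma \ref{lem:free}(i) gives $\sigma^{*2\ell}(D)\le(4/N)^{2\ell}\le N^{-\ell}$.

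Let $\nu$ be the image of $\sigma^{*\ell}$ under $\phi_g$. It is symmetric, so for every $x\in G_n$,
\[
\nu(xH)^2=\nu(Hx^{-1})\nu(xH)\le(\nu*\nu)(H)\le N^{-\ell}\le NQ^{-1/96}.
\]
For large $n$, Lemma \ref{lem:BG} therefore applies with $\kappa=1/200$. The operator $Z=\rho(\nu_S)\rho(g)\rho(\nu_{S'})$ satisfies $\rho(\nu)=(ZZ^*)^\ell$, and hence $\|Z\|^{2\ell}\le Q^{-\beta}\le N^{-96\beta\ell}$. We take $c=48\beta$.
\end{proof}

\begin{theorem}\label{thm:universal}
There is a set $R\subseteq G\setminus\{e\}$, with $|G_n\setminus R|\le|G_n|^{19/20}$ for all large $n$, such that every representation $\pi$ of $G$ satisfies
\[
\lim_{g\to\infty,\ g\in R}\pi(g)=P_G\quad\text{in the weak operator topology.}
\]
In particular, every ergodic measure preserving action of $G$ is mixing along $R$.
\end{theorem}

\begin{proof}
Enumerate as $(S_j,S_j')_{j=1}^\infty$ all pairs of finite subsets of $G$ having a common size of at least $16$. Choose $n_1<n_2<\cdots$ so that Lemma \ref{lem:sandwich} applies to $(S_j,S_j')$ whenever $n\ge n_j$. For $g\in G$, let $n(g)$ be the least $n\ge1$ with $g\in G_n$. Let $R$ be the set of $g\ne e$ that satisfy \eqref{eq:sandwich}, with $n=n(g)$, for all pairs $(S_j,S_j')$ with $n_j\le n(g)$. For large $n$,
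\[
|G_n\setminus R|\le|G_{n-1}|+nq_n^{-1/5}|G_n|\le|G_n|^{19/20}.
\]

It suffices to prove the convergence when $\pi$ is ergodic. By weak compactness, we need only show that if $g_1,g_2,\dots$ are distinct elements of $R$ and $\pi(g_i)\to W$ weakly, then $W=0$. Let $S,S'\subseteq G$ have $N\ge16$ elements each. For all large $i$, the definition of $R$ gives
\[
\|\pi(\nu_S)\pi(g_i)\pi(\nu_{S'})(1-P_{G_{n(g_i)}})\|\le N^{-c}.
\]
The projections $P_{G_{n(g_i)}}$ tend to $0$ strongly, so
\begin{equation}\label{eq:limit}
\|\pi(\nu_S)W\pi(\nu_{S'})\|\le N^{-c}.
\end{equation}
Now take $S=\{g_{a+1}^{-1},\dots,g_{a+N}^{-1}\}$ and $S'=\{g_{b+1}^{-1},\dots,g_{b+N}^{-1}\}$. We have $\pi(\nu_S)\to W^*$ weakly as $a\to\infty$, and $\pi(\nu_{S'})\to W^*$ weakly as $b\to\infty$. Taking these limits one after the other in \eqref{eq:limit} gives $\|W^*WW^*\|\le N^{-c}$. Since $N$ is arbitrary, $(W^*W)^2=0$, and so $W=0$.
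\end{proof}

Inside $R$, the notions of recurrence from the introduction all coincide.

\begin{theorem}\label{thm:collapse}
For $V\subseteq R$, the following are equivalent:
\begin{enumerate}[(i)]
\item $V$ is infinite.
\item $V$ is a set of nice recurrence.
\item $V$ is a vdC set.
\item $V$ is a set of recurrence.
\end{enumerate}
Furthermore, if $A\subseteq G$ has positive upper density along some left F\o lner sequence, then $AA^{-1}$ contains all but finitely many elements of $R$.
\end{theorem}

\begin{proof}
If $V$ is infinite, then Theorem \ref{thm:universal} gives $\langle\pi(v)\xi,\xi\rangle\to\|P_G\xi\|^2$ along $V$, for every $\pi$ and $\xi$. This implies (iii). Taking $\xi=1_B\in L^2(X,\mu)$ gives
\begin{equation}\label{eq:nice}
\lim_{v\to\infty,\ v\in V}\mu(\tau_vB\cap B)=\|P_G1_B\|^2\ge\mu(B)^2,
\end{equation}
which implies (ii). Each of (ii) and (iii) implies (iv). If $V$ is finite, then in the Bernoulli shift on $\{0,1\}^G$ the cylinder $\{x\mid x_e=1,\ x_g=0\text{ for all }g\in V\cup V^{-1}\}$ is disjoint from its translates by $V$. So (iv) implies (i).

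For the last statement, the Furstenberg correspondence principle (see \cite[Section 1]{Rod}) gives a system and a set $B$ of positive measure such that, for all $g$, the upper density of $gA\cap A$ is at least $\mu(\tau_gB\cap B)$. Now apply \eqref{eq:nice} with $V=R$.
\end{proof}

\begin{remark}
The exceptional set in Theorem \ref{thm:universal} cannot have density zero along every F\o lner sequence. For $x\in G$ and $u\in E^+(K)$ we have $\langle\pi_Y(xu)\chi_{e_1},\chi_{xe_1}\rangle=1$, so $R$ meets each coset $xE^+(K)$ in a finite set. Hence there are $u_n\in E^+(K)$ such that the left F\o lner sequence $(G_nu_n)_{n=1}^\infty$ avoids $R$.
\end{remark}

\begin{remark}
A subset of a discrete group is called a (weak) Sidon set if every bounded function on it is the restriction of a matrix coefficient. De Michele and Soardi \cite{DS} proved that in a group with finite conjugacy classes, every infinite set contains an infinite Sidon set. This fails for amenable groups: all matrix coefficients of $G$ converge along $R$, so $R$ has no infinite Sidon subset.
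\end{remark}

Our proofs rely on the finite subgroups of $G$, and the action on $Y$ shows that $G$ does have ergodic actions that are not mixing. This leaves the following questions.

\begin{question}\label{q:main}
\leavevmode
\begin{enumerate}[(i)]
\item Is there an infinite finitely generated amenable group whose generic action is mixing?
\item Does every countably infinite amenable group have an ergodic action that is not mixing?
\end{enumerate}
\end{question}

\section{Appendix: Sets of recurrence that are not vdC sets}

The proof below is a short combination of known ideas. Riesz products are already used in \cite{Bou}, and the Frankl--R\"odl theorem has been applied to this problem by Alon and Peres \cite{AP} and by Farhangi \cite{Far}, who treats $\mathbb{Z}$ and $\bigoplus_{\mathbb{N}}\F_2$. For $d$ divisible by $8$, call $x,y\in\{\pm1\}^d$ \textbf{adjacent} if they differ in exactly $3d/4$ coordinates. The theorem of Frankl and R\"odl \cite{FrR} implies that the largest density of a subset of $\{\pm1\}^d$ with no adjacent pair tends to $0$ as $d\to\infty$.

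\begin{theorem}\label{thm:bourgain}
Every countable group $\Gamma$ with an infinite abelian subgroup $\Gamma_0$ contains a set of recurrence that is not a vdC set.
\end{theorem}

\begin{proof}
Write $\Gamma_0$ additively, and let $I$ be the disjoint union of the cubes $\{\pm1\}^d$ over all $d$ divisible by $8$. If $\Gamma_0$ has infinitely many elements of order $2$, choose such elements $(a_x)_{x\in I}$ that are linearly independent over $\F_2$, and put $\theta=1$. Otherwise, doubling is finite-to-one on $\Gamma_0$. We can then choose $(a_x)_{x\in I}$ inductively so that no nontrivial finite sum $\sum n_xa_x$ with $|n_x|\le2$ vanishes, and we put $\theta=1/4$. Let
\[
V=\{a_x-a_y\mid x,y\text{ are adjacent points of the same cube}\}.
\]

Let $A$ be a set of positive measure in a measure preserving system. For each $d$, some set of positive measure lies in at least $\mu(A)2^d$ of the sets $\tau_{a_x}A$, $x\in\{\pm1\}^d$. If $d$ is large, two of the corresponding indices $x,y$ are adjacent, and then $\mu(\tau_{a_x-a_y}A\cap A)>0$. So $V$ is a set of recurrence.

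For signs $(z_x)_{x\in I}$, the Riesz product $\prod_x(1+z_x\operatorname{Re}\chi(a_x))\,d\chi$ is a probability measure on $\widehat{\Gamma}_0$. Its Fourier coefficient at $a_x-a_y$ is $\theta z_xz_y$ for $x\ne y$. Choose one coordinate of each cube uniformly at random, and let $z_x$ be the chosen coordinate of $x$. Then $z_xz_y$ has expectation $-1/2$ when $x$ and $y$ are adjacent. The expected Fourier transform is therefore a positive definite function on $\Gamma_0$ that equals $-\theta/2$ on $V$. Its extension by zero is positive definite on $\Gamma$, so it has the form $\langle\pi(g)\xi,\xi\rangle$. In the sum of $\pi$ and the trivial representation, the vector $(\xi,\sqrt{\theta/2})$ is orthogonal to its translates by $V$, but not to the invariant vectors. So $V$ is not a vdC set.
\end{proof}

Theorem \ref{thm:bourgain} applies to $G$, and by Theorem \ref{thm:collapse} every set of recurrence in $G$ that is not a vdC set has finite intersection with $R$. An extension of Theorem \ref{thm:bourgain} to all infinite amenable groups would give a positive answer to Question \ref{q:main}(ii).

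\end{document}
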